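\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DPC}{\textsc{DiscretePizzaCutting}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\title{The complexity of sharing a pizza in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two friends have a $d$-dimensional pizza with $nd$ ingredients.
They may make $n$ straight cuts and then take the pieces alternately.
Can they both get half of every ingredient, and how hard is it to find the cuts?

In the plane the cuts always exist, and Schnider proved that finding them is PPA-complete when the ingredients are point sets.
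We extend this theorem to a dichotomy for every fixed dimension.
If $d$ is a power of two, the problem is PPA-complete.
For every other $d$, it is NP-complete to decide whether the cuts exist.

We also determine for which $d$ and $n$ a fair division is guaranteed: this is the case if and only if $n=1$ or $d$ is a power of two.
Thus Langerman's conjecture, which Hubard and Sober\'on disproved for two planes in $\R^3$, fails in every case that was still open.
\end{abstract}

\section{Introduction}

\subsection{Mass partitions}

By the \emph{Ham-Sandwich theorem} \cite{ST}, one hyperplane is enough to bisect $d$ mass distributions in $\R^d$.
Here a \emph{mass distribution} is a non-zero finite Borel measure that vanishes on hyperplanes.
To deal with more masses, one can use several hyperplanes and color the cells of their arrangement like a chessboard.

\begin{definition}[Bisection by an arrangement]
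Identify $x\in\R^d$ with $(1,x)\in\R^{d+1}$, and an oriented hyperplane with a unit vector $h\in S^d$, seen as a linear form on $\R^{d+1}$.
For an arrangement $z=(h_1,\ldots,h_n)$ put $p_z=h_1\cdots h_n$ and $\chi_z=\sgn p_z$.
We say that $z$ bisects a mass distribution $\mu$ if $\int\chi_z\,d\mu=0$.
It bisects a finite set $P$ if $\chi_z$ takes each of the colors $+1$ and $-1$ on at most $\lfloor|P|/2\rfloor$ points of $P$.
The \emph{signed count} of $P$ is $\sum_{x\in P}\chi_z(x)$.
\end{definition}

We allow the hyperplane at infinity, so arrangements of fewer than $n$ hyperplanes are included.

Langerman conjectured that $n$ hyperplanes can bisect any $nd$ mass distributions in $\R^d$, see \cite{BPS}.
For $d=1$ this is the Hobby-Rice theorem \cite{HR}, and Barba, Pilz and Schnider \cite{BPS} proved it for $d=n=2$.
The most general positive result is the following.

\begin{theorem}[Hubard and Karasev \cite{HK}]\label{thm:HK}
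If $d$ is a power of two, any $nd$ mass distributions in $\R^d$ can be bisected by an arrangement of $n$ hyperplanes.
\end{theorem}

Blagojevi\'c, Dimitrijevi\'c Blagojevi\'c, Karasev and Kliem \cite{BBKK} gave another proof, and bisected fewer masses in other dimensions.
All these arguments depend on the parity of
\[
N(d,n)=\frac{(nd)!}{d!^n\,n!}=\prod_{i=1}^n\binom{id-1}{d-1},
\]
the number of partitions of $nd$ elements into blocks of size $d$.
By Lucas' theorem all factors are odd if $d$ is a power of two, and otherwise $\binom{2d-1}{d-1}$ is even.

Hubard and Sober\'on \cite{HS} generalized the parity argument and asked whether their parity condition is necessary.
They also disproved Langerman's conjecture for $(d,n)=(3,2)$, with an example checked by computer.
Recently, Sober\'on \cite{Sob} and Frick \cite{Frick} found counterexamples to conjectures on equipartitions by hyperplanes.
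For odd $d\ge3$, Frick constructs $2d$ positive definite forms on $\R^{d+1}$ that have no common orthogonal pair of non-zero vectors.
Although this is not stated there, central projections of the corresponding Gaussians refute Langerman's conjecture for $n=2$ and odd $d\geq 3$.
We know of no earlier counterexample with $n\ge3$ or with $d$ even.

\subsection{Algorithms and complexity}

A point set in $\R^d$ is in \emph{general position} if no hyperplane contains $d+1$ of its points.

\begin{definition}[$\DPC_d$]
The input consists of $nd$ disjoint sets of rational points in $\R^d$ whose union is in general position.
The task is to find an arrangement of $n$ hyperplanes that bisects all of them.
The dimension $d$ is fixed, while $n$ is part of the input.
\end{definition}

\begin{remark}\label{rem:odd}
A bisected set of odd size has a point on the arrangement, and $n$ hyperplanes contain at most $nd$ of the points.
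So if all sets have odd size, then in any solution each set has exactly one point on the arrangement and has signed count zero.
\end{remark}

The class PPA \cite{Pap} consists of the search problems that reduce to the following one: given a leaf in a graph of maximum degree two whose neighborhoods are computed by a circuit, find another leaf.
Filos-Ratsikas and Goldberg \cite{FG19} proved that \textsc{NecklaceSplitting} is PPA-complete.
In this problem a string of beads has $c$ colors, each occurring an even number of times, and has to be shared equally between two people using at most $c$ cuts.

Schnider \cite{Sch} proved that $\DPC_2$ is PPA-complete.
He remarked that his proof adapts to dimensions that are powers of two, and left the other dimensions open.
In the plane, Deligkas, Fearnley and Melissourgos \cite{DFM} extended the hardness to approximate bisections and to $n+n^{1-\delta}$ lines.
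Both papers also prove NP-hardness results, but these concern instances with fewer lines than the existence theorem requires.

\subsection{Our contributions}

Our main result classifies the problem in every dimension.

\begin{theorem}\label{thm:main}
Fix $d\ge2$.
\begin{enumerate}
\item[(a)] If $d$ is a power of two, then $\DPC_d$ is PPA-complete.
\item[(b)] If $d$ is not a power of two, then it is NP-complete to decide whether an instance of $\DPC_d$ has a solution.
\end{enumerate}
\end{theorem}

Part (b) is new.
Part (a) is the extension announced in \cite{Sch}, for which we include a short proof.
The reduction for part (b) produces instances without a solution only when $n$ is large.
With a different method we obtain them for all $n\ge 2$.

\begin{theorem}\label{thm:counter}
Let $n\ge2$, and suppose that $d$ is not a power of two.
Then there are $nd$ absolutely continuous mass distributions in $\R^d$ that cannot be bisected by $n$ hyperplanes.
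There are also $nd$ point sets in general position with this property.
\end{theorem}

Together with Theorem \ref{thm:HK} and the Ham-Sandwich theorem, this shows that Langerman's conjecture holds exactly when $n=1$ or $d$ is a power of two.

In both theorems, the vanishing of a topological obstruction only provides an abstract map without zeros.
The main work is to turn such a map into masses.
In Section \ref{sec:hardness} we do this with point sets that compute the map.
In Section \ref{sec:counter} we replace its coordinates by masses one at a time.
Section \ref{sec:containment} contains the containment results.

We use standard facts on semialgebraic sets \cite{BCR}: triangulation, the dimension formula for fibers, and the decomposition of curves into analytic arcs.
We also use that a positive semialgebraic function of $\eta>0$ is at least some power of $\eta$ for small $\eta$.
Finally, by quantifier elimination, a fixed first-order formula over the reals with algebraic coefficients can be evaluated at rational points in polynomial time.

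\section{Hardness results}\label{sec:hardness}

Let $\gamma(t)=(t,t^2,\ldots,t^d)$ be the moment curve.
The \emph{roots} of a hyperplane $h$ are the roots of the non-zero polynomial $h\circ\gamma$, which has degree at most $d$.
The first lemma is the reduction of \cite{Sch}, in dimension $d$.

\begin{lemma}\label{lem:ppahard}
$\DPC_d$ is PPA-hard.
\end{lemma}

\begin{proof}
Append pairs of adjacent beads in new colors to a necklace, until the number of colors is a multiple $nd$ of $d$.
Each such pair uses up a cut of its own.
Place the beads along $\gamma$, and let $z$ bisect the color classes.
Distribute the beads that lie on hyperplanes so that each person gets exactly half of each color.
The polynomial $p_z\circ\gamma$ cannot weakly alternate in sign at $nd+2$ points, so this division needs at most $nd$ cuts.
\end{proof}

For the rest of this section $d$ is not a power of two, and constants may depend on $d$.
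Let $q$ be the smallest power of two that exceeds $d$, and put $k=q+1$.
Then
\begin{equation}\label{eq:k}
d<q<k<2d.
\end{equation}

We first outline the reduction.
All but $k$ of the point sets will be gates of a circuit.
Each gate forces a root in its own short interval, so only $k$ degrees of freedom remain, and at most $k$ hyperplanes can pass through a certain box $Q$.
The circuit observes the coloring of $Q$ and evaluates a map to $\R^k$ that has no zeros on the colorings that can occur.
It feeds the result into the last $k$ sets, which thereby become unbalanced.
The circuit can be switched off only by guessing a satisfying assignment of a formula.

\subsection{A test map without zeros}

Let $Q=\{x\in\R^d: 1\le(-1)^ix_i\le2\text{ for all }i\}$.
We call a hyperplane \emph{visible} if it meets the interior of $Q$.
A hyperplane with $d$ roots in $[0,1]$ is not visible: its coefficients weakly alternate in sign, so its terms all have the same sign on $Q$.

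Let $\omega_1,\ldots,\omega_D$ be the monomials of degree at most $k$ in the functions $(-1)^ix_i-1$.
They take values in $[0,1]$ on $Q$.
For $z\in(S^d)^k$ define the vector of moments
\[
M(z)=\Big(\int_Q\omega_\alpha\chi_z\Big)_{\alpha=1}^D.
\]
This map is continuous and semialgebraic.
Since $\int_Qp_z\chi_z=\int_Q|p_z|>0$, we have $M(z)\ne0$.
Moreover, $M(z')=M(z)$ implies $\int_Qp_z\chi_{z'}=\int_Q|p_z|$, and hence $\chi_{z'}=\chi_z$ almost everywhere on $Q$.

\begin{lemma}\label{lem:test}
There are a closed semialgebraic set $\Sigma\subset(S^d)^k$ of dimension less than $kd-k$ and a continuous semialgebraic map $u$ to $S^{k-1}$ with the following properties.
The set $\Sigma$ is invariant under reorienting hyperplanes.
The map $u$ is defined on all $z\notin\Sigma$ that consist of $k$ distinct unoriented hyperplanes, and $M(z')=\pm M(z)$ implies $u(z')=\pm u(z)$ with the same sign.
Both are defined over the real algebraic numbers.
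\end{lemma}

\begin{proof}
The function $\theta(h)=1-|\int_Q\sgn h|$ is positive exactly on the visible hyperplanes.
By unique factorization, the polynomial
\[
\Theta(z)=\prod_{i=1}^k\big(1+\theta(h_i)^2h_i^2\big)
\]
records exactly the multiset of visible unoriented hyperplanes of $z$.
The set $B=\Theta((S^d)^k)$ is compact and semialgebraic.
As $\Theta(z)$ determines $M(z)$ up to sign, the pairs $(\Theta(z),M(z))$ form a double cover of $B$.
Let $L$ be the associated line bundle, and let $w$ be its first Stiefel-Whitney class.
Let $B_s\subset B$ be the part with $s$ visible hyperplanes, and let $B^\circ$ be the part where the visible hyperplanes are distinct.

Triangulate $B$ so that $B^\circ$ and all $B_s$ are unions of open simplices.
In the barycentric subdivision, let $C$ be the subcomplex spanned by the barycenters of the simplices in $B^\circ$.
Then $C\subset B^\circ$, and every point of $B^\circ$ has a positive coordinate at some vertex of $C$.
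Dropping the other coordinates and normalizing gives a retraction $r\colon B^\circ\to C$.

\textbf{Step 1: $w^q=0$ on $C$.}
Cohomology has coefficients in $\Z/2$ in this step.
Let $\mathcal V\subset\R P^d$ be the open set of visible hyperplanes, and let $E\subset C\times\mathcal V$ consist of the pairs $(b,h)$ where $h$ is one of the hyperplanes of $b$.
The set $E$ is closed, so the projection $E\to\mathcal V$ is proper.
Because the hyperplanes of $b$ are distinct, the projection $\pi\colon E\to C$ is a local homeomorphism.

Thus there is a transfer $\pi_!\colon H_c^*(E)\to H^*(C)$, which sums over the sheets.
To construct it, embed $\R P^d$ in some $\R^j$.
Thicken each $(b,h)\in E$ to an open ball in $\{b\}\times\R^j$, whose radius is a third of the distance from $h$ to the nearest hyperplane that is invisible or is another hyperplane of $b$.
This gives an open subset $E\times\R^j$ of $C\times\R^j$, and $\pi_!$ is induced by collapsing its complement.
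In particular, $\pi_!$ commutes with Steenrod squares.

Let $o$ be the center of $Q$.
The hyperplanes through $o$ form a compact hypersurface in $\mathcal V$.
Let $x\in H^1_c(\mathcal V)$ be its dual class and let $x_E$ be the pullback of $x$ to $E$.
On a loop in $C$, both $w$ and $\pi_!x_E$ count modulo 2 how often a hyperplane crosses $o$, so they are equal.
As $q>d=\dim\mathcal V$, we have $x^q=0$.
Therefore
\[
w^q=Sq^{q/2}\cdots Sq^2Sq^1w=\pi_!(x_E^q)=0.
\]

\textbf{Step 2: a map on the $k$-skeleton.}
The Euler class $e(L^{\oplus q})\in H^q(C;\Z)$ reduces to $w^q=0$, so it is divisible by 2.
The twisted Euler class $e(L)$ satisfies $2e(L)=0$.
Hence $e(L^{\oplus k})=e(L)\,e(L^{\oplus q})=0$.
On the $k$-skeleton $C^{(k)}$ this class is the only obstruction to a section of $L^{\oplus k}$ without zeros.
So there is an antipodal map $g$ from the double cover of $C^{(k)}$ to $S^{k-1}$.
After approximating it by an antipodal polynomial map with rational coefficients and normalizing, we may assume that $g$ is semialgebraic.

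\textbf{Step 3: the exceptional set.}
In the barycentric subdivision of $C$, let $C_*$ be spanned by the barycenters of the simplices of dimension larger than $k$.
It has codimension at least $k+1$ in every simplex of $C$, and dropping coordinates retracts $C\setminus C_*$ to $C^{(k)}$.
Both retractions move points within simplices, so they lift to the double cover.
Let $u(z)$ be obtained by applying the two lifts and then $g$ to $(\Theta(z),M(z))$.
Let $\Sigma$ be the closure of $\Theta^{-1}(r^{-1}(C_*))$.

The map $r$ sends open simplices onto open simplices with fibers of constant dimension.
As $\dim B_s\le sd$, it follows that $r^{-1}(C_*)\cap B_s$ has dimension at most $sd-k-1$.
The fibers of $\Theta$ over $B_s$ have dimension at most $(k-s)d$.
Thus $\dim\Sigma\le kd-k-1$.
Finally, for arrangements of distinct hyperplanes, the coloring of $Q$ determines the visible ones.
So $M(z')=\pm M(z)$ implies $\Theta(z')=\Theta(z)$, and then $u(z')=\pm u(z)$.
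\end{proof}

Put $e=kd-k$.
The tuples $\tau\in[0,1]^e$ all of whose entries are roots of one and the same arrangement in $\Sigma$ form a set of dimension at most $\dim\Sigma<e$.
Fix a non-zero integer polynomial $f$ that vanishes on this set.
For $0<\eta\le1/2$, let $G_\eta$ be the set of all $z\in(S^d)^k$ such that
\begin{itemize}
\item $|h_i\pm h_j|\ge\eta$ for all $i\ne j$ and both signs, and
\item $z$ has roots $\tau_1,\ldots,\tau_e\in[0,1]$ with $|f(\tau)|\ge\eta$.
\end{itemize}
This set is compact, and $u$ is defined on it.
We now turn $u$ into a table.

\begin{lemma}\label{lem:table}
There is a constant integer $c_1$ with the following property.
Given a rational $\eta$ and a positive integer $\Lambda$, we can compute an odd function
\[
W\colon\{-\Lambda,\ldots,\Lambda\}^D\to\{-4k,\ldots,4k\}^k
\]
such that $\langle W(a),u(z)\rangle\ge1$ whenever $z\in G_\eta$ and $\|a/\Lambda-M(z)\|_\infty\le\eta^{c_1}$.
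The running time is polynomial in $\Lambda$ and the size of $\eta$.
\end{lemma}

\begin{proof}
By compactness there is an $\varepsilon\in(0,1]$ such that $\|M(z)-M(z')\|_\infty\le2\varepsilon$ implies $|u(z)-u(z')|\le1/4$ on $G_\eta$.
The supremum of these $\varepsilon$ is a positive, non-decreasing, semialgebraic function of $\eta$.
So $\varepsilon=\eta^{c_1}$ works for a suitable $c_1$.

Take one $a$ from each pair $\pm a$.
If some $z'\in G_\eta$ satisfies $\|a/\Lambda-M(z')\|_\infty\le\varepsilon$, let $W(a)$ be a vector in the allowed range that differs from $4k\,u(z')$ by at most 1 in each coordinate, for some such $z'$.
Otherwise put $W(a)=0$.
Each of the constantly many candidates can be tested with a fixed first-order formula.
Put $W(-a)=-W(a)$.
This is consistent, because reorienting a hyperplane negates both $M$ and $u$; in particular there is no such $z'$ for $a=0$.
For $z$ as in the statement we get $\langle W(a),u(z)\rangle\ge3k-\sqrt k\ge1$.
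\end{proof}

\subsection{The reduction}

We reduce from monotone not-all-equal 3-SAT, which is NP-complete \cite{Sca}.
Here we are given a set $\mathcal C$ of triples of variables, called clauses, and ask for an assignment of signs under which every clause contains both signs.
Encoding values by the positions of cuts, and copying a circuit to outvote stray cuts, are ideas from the hardness proofs for consensus halving \cite{FG18,FG19}.

\textbf{Gates.}
A \emph{gate} $g$ is a point set that comes with an interval $I_g\subset(0,1)$, and different gates have disjoint intervals.
It has $2R+1$ \emph{own points} on $\gamma$, whose parameters are evenly spaced across $I_g$ and are numbered from $-R$ to $R$.
In addition it has an even number of \emph{input points} elsewhere, at most $R$ of them.
Suppose that an arrangement has exactly one root in $I_g$, counted with multiplicity, and that this root is at the own point number $x$.
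If $s$ is the color to the left of the root, we call $Y_g=sx$ the \emph{value} of $g$.
The signed count of the own points is then $2Y_g$.

Let $\varphi\colon\Z\to\Z$ be odd, non-decreasing and constant on $[R,\infty)$.
A set \emph{reads $g$ through $\varphi$} if for each $i\ge1$ it has $\varphi(i)-\varphi(i-1)$ points on $\gamma$ between the own points $i-1$ and $i$ of $g$, and equally many between the own points $-i$ and $-i+1$.
These are $2\varphi(R)$ points, and their signed count is $2\varphi(Y_g)$.
Thus a gate whose input points come from reading gates $g'$ through functions $\varphi_{g'}$ has signed count zero if and only if
\begin{equation}\label{eq:gate}
Y_g=-\sum_{g'}\varphi_{g'}(Y_{g'}).
\end{equation}
We write $\kappa_r(Y)=\max(-r,\min(r,Y))$.

\textbf{The circuit.}
Let $K$ be an integer to be chosen later.
Put $\Lambda=K^{d+1}$, $\lambda=2\Lambda+1$ and $\Lambda'=(\lambda^{D+3}-1)/2$.
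Every integer in $[-\Lambda',\Lambda']$ has a unique expansion in base $\lambda$ with $D+3$ digits in $[-\Lambda,\Lambda]$.
One copy of the circuit has the following gates.
\begin{enumerate}
\item For each variable $v$, there are gates $X_v$ and $X'_v$ that read each other through $\kappa_1$.
In the two gaps next to the own point $0$ of $X_v$, the point of $X'_v$ is placed closer to that own point than all other points.

\item For $\alpha=1,\ldots,D$, there is a gate $A_\alpha$ with input points in $Q$.
Divide $Q$ into $K^d$ equal cubes, and put $2\lfloor K\omega_\alpha(y)\rfloor$ points in the interior of the cube with center $y$.
Let $a_\alpha$ be half the signed count of these points, so $|a_\alpha|\le\Lambda$.
If at most $k$ hyperplanes are visible, they meet only $O(K^{d-1})$ cubes, and so
\begin{equation}\label{eq:riemann}
\Big|a_\alpha/\Lambda-\int_Q\omega_\alpha\chi\Big|=O(1/K),
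\end{equation}
where $\chi$ is the coloring.

\item For each clause $c=(v_1,v_2,v_3)$, there is a gate $S_c$.
It reads $X_{v_i}$ through $\lambda^{i-1}\kappa_1$ for $i=1,2,3$, and each $A_\alpha$ through $\lambda^{\alpha+2}\kappa_\Lambda$.
A second gate $S'_c$ reads $S_c$ through $\kappa_{\Lambda'}$.

\item For each clause $c$ and $j=1,\ldots,k$, there is a gate $O_{c,j}$.
For $|Y|\le\Lambda'$, let $\psi_j(Y)=0$ if the three lowest digits of $Y$ include both a positive and a negative one.
Otherwise let $\psi_j(Y)=W_j(a)$, where $a$ is the vector of the other $D$ digits.
The function $\psi_j$ is odd, and $\psi_j\circ\kappa_{\Lambda'}+8k\kappa_{\Lambda'}$ is non-decreasing.
The gate $O_{c,j}$ reads $S_c$ through the latter function, and $S'_c$ through $8k\kappa_{\Lambda'}$.
\end{enumerate}
Put $b=k(d+1)$, and take $T=b+8k^2(b|\mathcal C|+1)$ copies of the circuit.
Add gates without input points until the total number $N$ of gates satisfies $N+k=nd$ for some $n\geq k$.
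Finally, add $k$ sets $F_1,\ldots,F_k$.
The set $F_j$ has one point on $\gamma((0,1))$ outside of all the intervals, and it reads every gate $O_{c,j}$ of every copy through $\kappa_{4k}$.
We now have $nd$ sets, all of odd size.

\textbf{The parameters.}
The number $N$ does not depend on the remaining parameters.
We choose them in the following order, so that each is polynomial or inverse polynomial in $N$.

First we pick distinct centers $t_g\in(0,1)$ from a grid of inverse polynomial mesh, such that $f$ is non-zero on every $e$-tuple of distinct centers.
This can be done greedily.
We maintain that substituting distinct centers for some of the variables never turns $f$ into the zero polynomial, which excludes only $O(N^e)$ values for the next center.
As $f$ is a fixed integer polynomial, its values on these tuples are at least inverse polynomial in absolute value.
So we can pick $\ell$ and $\eta_0\le1/2$ such that the intervals $I_g=[t_g-\ell,t_g+\ell]\subset(0,1)$ are disjoint, and $|f|\ge\eta_0$ on every product of $e$ distinct ones.

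For $h\in S^d$, the set
\begin{equation}\label{eq:sublevel}
\{t\in[0,1]:|h(\gamma(t))|\le\eta\sqrt{d+1}\}
\end{equation}
consists of at most $d+1$ intervals of total length $O(\eta^{1/d})$, uniformly in $h$.
Choose $\eta\le\eta_0$ so that this length is at most $\ell/8$.
Choose $K$ so that the error in \eqref{eq:riemann} is at most $\eta^{c_1}$, and compute $W$ with Lemma \ref{lem:table}.
This determines all reading functions and the numbers of input points.
Choose $R\ge8(d+1)$ large enough for the requirements above.

Distinct points on $\gamma$ are in general position.
The points in $Q$ are chosen one at a time from a fine grid, avoiding the affine hulls of up to $d$ earlier points.
The whole construction takes polynomial time.

\subsection{Correctness}

\begin{lemma}\label{lem:complete}
If the formula is satisfiable, then the instance has a solution.
\end{lemma}

\begin{proof}
We select one own point of each gate, as well as the extra point of each $F_j$.
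We group these $nd$ points arbitrarily into $d$-tuples and take the hyperplanes they span, oriented so that each $h\circ\gamma$ has a positive leading coefficient.
No hyperplane is visible.
The color of $Q$ and the color to the left of each root do not depend on which own points we select.
So the numbers $a_\alpha$ are known in advance, and we can give each gate any value in $[-R,R]$.

Let $Y_{X_v}=\pm1$ follow a satisfying assignment, and put $Y_{X'_v}=-Y_{X_v}$.
Put $Y_{A_\alpha}=-a_\alpha$, and determine the remaining values one after the other by \eqref{eq:gate}.
Then every gate has signed count zero.
All clauses are satisfied, so all gates $O_{c,j}$ have value zero, and the sets $F_j$ have signed count zero as well.
\end{proof}

\begin{lemma}\label{lem:sound}
If the formula is not satisfiable, then the instance has no solution.
\end{lemma}

\begin{proof}
Suppose that there is a solution, and let $\chi$ be its coloring.
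The own points of a gate are more than half of its points, so every interval $I_g$ contains a root.

\textbf{The hyperplanes are far apart.}
Suppose that two of them satisfy $|h\pm h'|<\eta$.
Then $hh'$ has constant sign on $\gamma([0,1])$ outside of the set \eqref{eq:sublevel}.
This set contains at most $R/8+d+1\le R/4$ own points of any gate.
If no third hyperplane had a root in $I_g$, then at least $7R/4+1$ of the at most $3R+1$ points of $g$ would have the same color.
So the other $n-2$ hyperplanes have roots in all $N$ intervals.
This gives $(n-2)d\ge nd-k$, contradicting \eqref{eq:k}.

\textbf{The test map applies.}
Assign each interval to a hyperplane with a root in it.
A hyperplane gets at most $d$ intervals, and the total shortfall is $nd-N=k$.
Let $z$ consist of $k$ of the hyperplanes, including all those with fewer than $d$ intervals.
The other hyperplanes are not visible, so we can orient $z$ such that $\chi_z=\chi$ in the interior of $Q$.
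Exactly $e$ intervals are assigned to $z$, and hence $z\in G_\eta$.

\textbf{Most copies compute correctly.}
Call a copy \emph{good} if each of its intervals contains exactly one root, counted with multiplicity, and none of its points in $Q$ lies on a hyperplane.
There are at most $N+k$ roots, and the visible hyperplanes contain at most $kd$ points.
So at most $b$ copies are not good.

Consider a good copy, and recall Remark \ref{rem:odd}.
The sets $X_v$ and $X'_v$ have all their points in two intervals, and each has a point on the arrangement.
This accounts for both roots in these intervals.
By the placement of the points of $X'_v$, there is then a number $\sigma_v\in\{-1,0,1\}$ such that any points with which a gate $S_c$ reads $X_v$ through $\lambda^{i-1}\kappa_1$ have signed count $2\lambda^{i-1}\sigma_v$.
None of these points is on the arrangement.

Now go through the gates $A_\alpha$, $S_c$, $S'_c$, $O_{c,j}$ in this order.
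In each case no input point is on the arrangement, so the root in the interval of the gate is at an own point, and the gate has a value.
As the signed counts are zero, we find that $Y_{A_\alpha}=-a_\alpha$, that $Y_{S_c}$ has the digits $-\sigma_{v_1},-\sigma_{v_2},-\sigma_{v_3},a_1,\ldots,a_D$, that $Y_{S'_c}=-Y_{S_c}$, and that $Y_{O_{c,j}}=-\psi_j(Y_{S_c})$.
So the vector $(Y_{O_{c,j}})_{j=1}^k$ is zero if $c$ contains both signs under $\sigma$, and is $-W(a)$ otherwise.
The second case occurs for at least one clause, since otherwise replacing the zeros of $\sigma$ by $+1$ would satisfy the formula.

\textbf{The contradiction.}
Take the inner product of $u(z)$ with the vector of signed counts of $F_1,\ldots,F_k$.
It is zero by Remark \ref{rem:odd}.
By \eqref{eq:riemann} and Lemma \ref{lem:table}, each good copy contributes at most $-2$ to it.
Every other copy contributes at most $8k^{3/2}|\mathcal C|$, and the $k$ extra points contribute at most $\sqrt k$.
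By the choice of $T$ the total is negative, a contradiction.
\end{proof}

This proves the hardness in Theorem \ref{thm:main}(b).

\section{Masses that cannot be bisected}\label{sec:counter}

In this section we prove Theorem \ref{thm:counter}.
Let $n\ge2$ and $m=nd$, where $d\ge3$ is not a power of two.
The group $\Gamma$ of signed permutations acts on $X=(S^d)^n$ by reordering and reorienting the hyperplanes.
We call a function on an invariant subset of $X$ \emph{odd} if it is invariant under reordering and changes sign when one hyperplane is reoriented.

We work with linear hyperplanes in $\R^{d+1}$, and write $h^\perp$ for the kernel of $h$.
Let $\Omega=[0,1]\times[-1,1]^d$.
For a density $f$ on $\Omega$, which may take negative values, put
\[
\widehat f(z)=\int_\Omega f\chi_z.
\]
This is a continuous odd function with $\|\widehat f\|_\infty\le\|f\|_1$.
Let $X^\circ$ be the set of arrangements whose hyperplanes are distinct from each other and from the hyperplane at infinity.
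If $f$ is a polynomial, then $\widehat f$ is semialgebraic, being a signed sum of integrals over polytopes.
It is $C^1$ on $X^\circ$, and its derivative in a tangent direction $v=(v_1,\ldots,v_n)$ is
\begin{equation}\label{eq:derivative}
D_v\widehat f(z)=2\sum_{i=1}^n\int_{\Omega\cap h_i^\perp}f\,v_i\prod_{j\ne i}\sgn h_j.
\end{equation}

The plan is as follows.
We start with $m$ odd functions that have no common zero.
To replace one of them by a function $\widehat f$, we only have to control $\widehat f$ on the common zero set of the other $m-1$, which is a curve.
On a generic curve, the functions $\widehat f$ turn out to be dense.

\subsection{Odd functions without a common zero}

The count of zeros in the next proof is that of \cite{HK}, and they are cancelled by the classical argument of Hopf and Whitney.
We keep one coordinate untouched, since this will later make our densities positive.

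\begin{lemma}\label{lem:abstract}
There are a polynomial $f_1$ that is strictly positive on $\Omega$ and odd polynomial functions $g_2,\ldots,g_m$ on $X$ such that $\widehat f_1,g_2,\ldots,g_m$ have no common zero.
\end{lemma}

\begin{proof}
Take $m$ cubes $B_i$ in the interior of $\Omega$, with centers $o_i$, such that no linear hyperplane meets $d+1$ of them.
Let $b_i$ be a continuous density that is symmetric about $o_i$, positive in the interior of $B_i$, and zero elsewhere.
The function $\beta_i(h)=\int b_i\sgn h$ is $C^1$, and its differential is non-zero whenever $h$ meets the interior of $B_i$.
It vanishes exactly if $h(o_i)=0$, and there its differential is a positive multiple of $v\mapsto v(o_i)$.

At a common zero of $\widehat b_1,\ldots,\widehat b_m$, every cube is met.
So each hyperplane meets exactly $d$ cubes and each cube is met by exactly one hyperplane, which must pass through its center.
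Hence there are exactly $N(d,n)$ orbits of common zeros, an even number.
They are non-degenerate, as any $d$ centers are linearly independent.

Let $Y$ be the zero set of $\widehat b_1$.
Let $Y'\subset Y$ be the relatively open subset where the hyperplanes are distinct and no two of them intersect within $B_1$.
Near a point of $Y'$, the function $\widehat b_1$ is a constant plus a sum of terms $\pm\beta_1(h_i)$, one for each hyperplane meeting $B_1$.
At least one hyperplane meets the interior of $B_1$.
Thus $Y'/\Gamma$ is a $C^1$ manifold of dimension $m-1$.
Odd functions are sections of a line bundle $L$ on it, and its normal bundle is also $L$.

Let $Y''\subset Y'$ be the subset where only one hyperplane meets $B_1$.
This hyperplane is any hyperplane through $o_1$, and the others are distinct points of a convex open subset of a $d$-dimensional affine space.
So $Y''/\Gamma$ is connected, and it contains all the common zeros.
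Let $H$ be the component of $Y'/\Gamma$ that contains it.

We claim that $\xi=w_1(TH)+w_1(L^{\oplus(m-1)})$ is non-zero.
A loop in $H$ lifts to a path from some $z$ to $\sigma z$ with $\sigma\in\Gamma$.
The value of $\xi$ on the loop is the orientation character of $\sigma$ on $X$, plus $m$ times the parity of the number of reorientations.
Modulo 2, this is $d+1+nd$ for one reorientation and $d$ for a transposition.
Rotating the hyperplane through $o_1$ by a half turn realizes one reorientation.
This proves the claim unless $d$ is odd and $n$ is even.
In that case reorientations do not contribute, and we need a loop that transposes two hyperplanes.
If $n\ge3$, we exchange two hyperplanes that miss $B_1$.
If $n=2$, we slide two hyperplanes of the form $y_1=ty_0$ across $B_1$, keeping half of the mass of $b_1$ between them.
At the start only the first one meets $B_1$, and at the end only the second one does.
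We close this path to a loop within $Y''/\Gamma$.

The section $(\widehat b_2,\ldots,\widehat b_m)$ of $L^{\oplus(m-1)}$ has an even number of non-degenerate zeros on $H$.
Join two of them by an embedded arc that avoids the others, and thicken the arc to a ball.
As $\xi\ne0$ and $\dim H\ge3$, we can choose the arc so that the two zeros have opposite local degrees in this ball.
By Hopf's degree theorem we can then change the section inside the ball so that it has no zero there.
Repeating this, we obtain a continuous odd map $Y\to\R^{m-1}\setminus\{0\}$.
We extend it to $X$ by the Tietze theorem, approximate it uniformly by a polynomial map, and average over $\Gamma$ with signs to make it odd.
Finally, we approximate $b_1$ by a strictly positive polynomial $f_1$.
By compactness, good enough approximations create no common zero.
\end{proof}

\subsection{Approximation on curves}

Call a compact invariant semialgebraic set $Z\subset X$ a \emph{generic curve} if
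\begin{enumerate}
\item[(a)] $Z\subset X^\circ$ and $\dim Z\le1$,
\item[(b)] arrangements in different orbits of $Z$ have no unoriented hyperplane in common, and
\item[(c)] along every regular $C^1$ path in $Z$ we have $h_i'\notin\spn(h_i,h_j)$ for all $i\ne j$.
\end{enumerate}

\begin{lemma}\label{lem:generic}
Let $\varphi_1,\ldots,\varphi_{m-1}$ be continuous odd semialgebraic functions on $X$ that are $C^1$ on $X^\circ$.
Then there are arbitrarily small polynomials $f_1,\ldots,f_{m-1}$ such that the common zero set of the functions $\varphi_i+\widehat f_i$ is a generic curve.
\end{lemma}

\begin{proof}
Let $V$ be the space of polynomials of degree at most $n$.
Suppose that a semialgebraic set $S$ parametrizes $r$-tuples of independent linear functionals on $V$, and that we prescribe their values on each of $f_1,\ldots,f_{m-1}$, semialgebraically in the parameter.
Counting dimensions shows that for generic $(f_i)\in V^{m-1}$, the parameters at which all these equations hold form a set of dimension at most $\dim S-r(m-1)$.
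We apply this three times.

For (a), the functional $f\mapsto\widehat f(z)$ is non-zero, as it is positive at $f=p_z$.
We have $\dim X=m$ and $\dim(X\setminus X^\circ)=m-d<m-1$.

For (b), let $z,z'\in X^\circ$ be in different orbits.
Then $\chi_z\ne\pm\chi_{z'}$ on a subset of $\Omega$ of positive measure, for either sign.
So $|\widehat f(z')|<|\widehat f(z)|$ for $f=p_z$, and the reverse inequality holds for $f=p_{z'}$.
Hence the two evaluations are independent.
The pairs that share a hyperplane form a set of dimension $2m-d<2(m-1)$.

For (c), let $v$ be a unit tangent vector at $z\in X^\circ$, with $v_l\ne0$ say.
By \eqref{eq:derivative}, we have $D_v\widehat f(z)=0<\widehat f(z)$ for $f=p_z$, and $D_v\widehat f(z)>0$ for $f=v_l\prod_{j\ne l}h_j$.
So the value and the derivative are independent functionals.
The pairs $(z,v)$ with $v_i\in\spn(h_i,h_j)$ for some $i\ne j$ form a set of dimension $(2m-1)-(d-1)<2(m-1)$.
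Thus for no such pair do all the functions $\varphi_i+\widehat f_i$ vanish at $z$ together with their derivatives along $v$.
\end{proof}

The idea behind the next lemma is that a thin dipole layer along the envelope of a family of hyperplanes is felt much more strongly by the hyperplanes tangent to it than by all others.

\begin{lemma}\label{lem:dense}
On a generic curve $Z$, every continuous odd function is a uniform limit of functions $\widehat f$ with $f$ a polynomial.
\end{lemma}

\begin{proof}
Let $Z_0\subset Z$ be a semialgebraic set that contains one point of each orbit.
By the theorems of Hahn-Banach and Riesz, it suffices to show that a finite signed measure $\rho$ on $Z_0$ that annihilates all $\widehat f$ is zero.
For such a measure, the bounded function
\[
\Phi(y)=\int\chi_z(y)\,d\rho(z)
\]
is orthogonal to all polynomials on $\Omega$.
As $\Phi(ty)=(\sgn t)^n\Phi(y)$, it vanishes almost everywhere on $\R^{d+1}$.

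\textbf{Step 1: pencils.}
Let $A\subset\R^{d+1}$ be a subspace of codimension two, and let $Z_A$ be the set of those $z\in Z_0$ that have a hyperplane containing $A$.
We show that $|\rho|(Z_A)=0$.

By Fubini's theorem there is a point $o\in A$ such that, for $|\rho|$-almost every $z$, all hyperplanes of $z$ through $o$ contain $A$.
For such $z$, the function $y\mapsto\chi_z(o+\delta y)$ tends to $a(z)\sigma_z(y)$ as $\delta\to0^+$.
Here $\sigma_z$ is the product of the signs of the hyperplanes that contain $A$, and $a(z)=\pm1$ is the product of the signs of the others at $o$.
By dominated convergence, $\int a(z)\sigma_z(y)\,d\rho(z)=0$ for almost all $y$.

We view $\sigma_z$ as a step function on the unit circle of $\R^{d+1}/A$.
It has jumps exactly if $z\in Z_A$.
Differentiating along the circle shows that the signed measure $\int a(z)\,d\sigma_z\,d\rho(z)$ is zero.
By (b), no two elements of $Z_0$ have a jump at the same place.
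So for every Borel set $S\subset Z_A$ there is a bounded Borel function on the circle whose integral against $a(z)\,d\sigma_z$ is $1$ for $z\in S$ and $0$ for all other $z$.
This gives $\rho(S)=0$, as claimed.
In particular, $\rho$ has no atoms.

\textbf{Step 2: curved arcs.}
Apart from finitely many points, $Z_0$ is a finite union of regular analytic arcs that are open in $Z$.
Let $z(t)$ be such an arc, and write $h(t)=h_1(t)$.
By (c) we have $h'\ne0$, so $h$ and $h'$ are independent.
If $h,h',h''$ are dependent for all $t$, then $h(t)$ stays in a fixed two-dimensional space, and Step 1 applies to the whole arc.
Otherwise they are independent outside of a discrete set.
It thus remains to show that $\rho$ vanishes near any parameter $t_0$ at which they are independent.

Let $\mathcal H\subset S^d$ be the set of all oriented hyperplanes that occur in $Z$.
It is compact and has dimension at most one.
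At $t=t_0$, choose a generic pair of vectors $y_0\in h^\perp\cap(h')^\perp$ and $y_1\in h^\perp$.
Then $h'(y_1)\ne0$ and $h''(y_0)\ne0$, and by (c) also $h_j(y_0)\ne0$ for $j\ge2$.
Further, no $g\in\mathcal H\setminus\{\pm h\}$ vanishes at both $y_0$ and $y_1$.
Indeed, if $g\in\spn(h,h')$ then $g(y_1)\ne0$, and each other $g$ excludes only a set of pairs of codimension two.
We may assume $h''(y_0)>0$, and we pick $y_2$ with $h(y_2)>0$.

For $t$ near $t_0$ there is a unique point $c(t)\in y_0+\spn(y_1,y_2)$ at which $h(t)$ and $h'(t)$ vanish, and $c(t_0)=y_0$.
Differentiating these two equations gives
\[
h(c')=0,\qquad h(c'')=-h'(c')=h''(c)>0.
\]
In particular, $c'(t_0)$ is a non-zero multiple of $y_1$.
So on a small open interval $J'$ around $t_0$ we have
\[
h(s)(c(t))=\nu(s,t)\,(t-s)^2\qquad(s,t\in J'),
\]
with $\nu$ continuous and bounded away from zero.
We may also assume that $h(s)(y_2)$ and all $h_j(s)(c(t))$ with $j\ge2$ are bounded away from zero there.

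By (b) and the compactness of $Z$, the set $\{\pm h(s):s\in J'\}$ is open in $\mathcal H$.
Its complement $\mathcal H'$ is compact, and no element of it vanishes at both $c(t_0)$ and $c'(t_0)$.
Hence there is an interval $J\subset J'$ around $t_0$ on which, for each $g\in\mathcal H'$, either $g\circ c$ or its derivative is bounded away from zero, uniformly in $g$.

Let $\psi$ be continuous with compact support in $J$.
For small $\delta>0$ put
\[
T_\delta(z)=\int\psi(t)\,\big(\chi_z(c(t)+\delta y_2)-\chi_z(c(t)-\delta y_2)\big)\,dt.
\]
For small vectors $y$, each hyperplane in $\mathcal H$ contains $c(t)+y$ for only finitely many $t\in J$.
So $\int\psi(t)\Phi(c(t)+y)\,dt$ is continuous in $y$ near $0$.
It vanishes for almost all $y$, and thus for all small $y$.
This shows that $\int T_\delta\,d\rho=0$.

The integrand of $T_\delta(z)$ is zero unless $|g(c(t))|\le\delta|g(y_2)|$ for some hyperplane $g$ of $z$.
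If $z\in Z_0$ is not of the form $z(s)$ with $s\in J'$, then all its hyperplanes are in $\mathcal H'$, and $T_\delta(z)=O(\delta)$ uniformly.
If $z=z(s)$, only $h(s)$ contributes.
Then $T_\delta(z)=O(\sqrt\delta)$ uniformly, and
\[
\lim_{\delta\to0}\frac{T_\delta(z(s))}{\sqrt\delta}=\pm4\,\psi(s)\sqrt{\frac{h(s)(y_2)}{\nu(s,s)}},
\]
with a sign that does not depend on $s$.
By dominated convergence, the right-hand side has integral zero with respect to $\rho$.
As $\psi$ was arbitrary, $\rho$ vanishes on $z(J)$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Start with the $m$ functions of Lemma \ref{lem:abstract}, and do the following for $j=2,\ldots,m$.
Using Lemma \ref{lem:generic}, perturb all functions except the $j$-th so that their common zero set $Z$ is a generic curve.
If the perturbation is small enough, then the $m$ functions still have no common zero, and the density $f_1$ is still strictly positive.
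The $j$-th function has no zero on $Z$.
By Lemma \ref{lem:dense}, we can replace it by a function $\widehat f_j$ that has no zero on $Z$ either.

In the end we have polynomials $f_1,\ldots,f_m$, with $f_1>0$ on $\Omega$, such that $\widehat f_1,\ldots,\widehat f_m$ have no common zero.
Adding a large multiple of $f_1$ to the others makes all of them positive and does not change the common zero set.
Push the measures $f_i\,dy$ forward under $y\mapsto(y_1,\ldots,y_d)/y_0$.
This gives $m$ absolutely continuous mass distributions $\mu_i$ in $\R^d$ with $\int\chi_z\,d\mu_i=\widehat f_i(z)$, and no arrangement bisects them all.

For point sets, normalize the $\mu_i$ to probability measures.
By compactness there is a $\delta>0$ such that $\max_i|\int\chi_z\,d\mu_i|\ge\delta$ for all $z$.
The color classes of arrangements of $n$ hyperplanes have bounded VC-dimension.
So for large $r$, independent samples of $r$ points from each $\mu_i$ are, with positive probability, in general position and such that every arrangement gives one of them a signed count of absolute value at least $\delta r/2>nd$.
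A bisected set has signed count at most $nd$ in absolute value, since at most $nd$ points lie on the arrangement.
\end{proof}

\section{Containment results}\label{sec:containment}

For every $d$, the existence of a solution to $\DPC_d$ can be decided in NP.
We guess the signs of each hyperplane on the input points, and check by linear programming that they can be realized.
With Lemmas \ref{lem:complete} and \ref{lem:sound}, this proves Theorem \ref{thm:main}(b).

For part (a) it remains to show containment in PPA.
We use the rotations of Schnider \cite{Sch}, see also \cite{HS}.
Instead of moving the points continuously, we exchange one set at a time.

\begin{lemma}\label{lem:ppa}
If $d\ge2$ is a power of two, then $\DPC_d$ is in PPA.
\end{lemma}

\begin{proof}
Let $P_1,\ldots,P_m$ be the input, where $m=nd$.
Remove one point from each set of even size.
Any bisection of the smaller set also bisects the original one.
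Add points $o_1,\ldots,o_m$, keeping general position, and consider the instances
\[
J_i=(P_1,\ldots,P_i,\{o_{i+1}\},\ldots,\{o_m\}),\qquad i=0,\ldots,m.
\]
For $i\ge1$ we define a graph on unoriented arrangements whose leaves are exactly the solutions of $J_{i-1}$ and of $J_i$.
These two instances have $m-1$ \emph{common sets}, and we only consider the points of these two instances.

\textbf{The graph.}
Choose one point of each common set, and divide these points into $n-1$ groups of size $d$ and one group of size $d-1$.
The large groups span hyperplanes, and the last hyperplane rotates around the small group.
The rotation is divided into open intervals by the moments at which it hits a point that is not yet on the arrangement.
Such an interval is an edge if, throughout the interval, all common sets have signed count zero and the signed count of $P_i$ has the sign opposite to the color of $o_i$.
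The vertices are the arrangements at the ends of the edges.

\textbf{The degrees.}
At a vertex, each hyperplane contains exactly $d$ points.
These are one point of each common set and one additional point $x$.
An incident edge is obtained by rotating one hyperplane off one of its points.

If $x$ is in a common set, this set has two points on the arrangement and signed count $\pm1$.
Either of the two points can be released, in exactly one direction.
So the degree is two.

If $x\in P_i$, the signed count of $P_i$ is an even number $s$, and releasing $x$ changes it to $s+1$ or $s-1$.
Exactly one of the two directions gives an edge if $s=0$, that is, if the arrangement solves $J_i$.
Otherwise both or neither do.

If $x=o_i$, exactly one direction gives an edge, and the arrangement solves $J_{i-1}$.
By Remark \ref{rem:odd}, every solution of $J_i$ or $J_{i-1}$ arises in one of the last two ways.

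\textbf{The starting vertex.}
Glue the $m$ graphs along the solutions of $J_1,\ldots,J_{m-1}$.
The remaining leaves are the solutions of $J_0$ and of $J_m$.
The former are the partitions of $\{o_1,\ldots,o_m\}$ into blocks of size $d$.
Such a partition is specified by repeatedly choosing the $d-1$ companions of the first unused point.
This numbers the partitions from $0$ to $N(d,n)-1$, and the numbering and its inverse can be computed in polynomial time.
Join the numbers $2j-1$ and $2j$ by an edge for all $j\ge1$.
As $N(d,n)$ is odd, the partition number $0$ is now the only leaf that is not a solution of $J_m$.
We subdivide edges to remove loops and parallel edges.
All degrees are at most two, and neighbors can be computed in polynomial time.
\end{proof}

Together with Lemma \ref{lem:ppahard}, this completes the proof of Theorem \ref{thm:main}.

\section{Conclusion}

The parity of $N(d,n)$ decides whether $nd$ ingredients can always be shared with $n$ cuts.
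For each fixed dimension it also decides whether the discrete problem is PPA-complete or NP-complete.
In particular, the condition of Hubard and Sober\'on is necessary for unrestricted hyperplanes.
We have not treated their more general setting with parallel hyperplanes or prescribed directions.

We have also not determined how many masses can always be bisected when $d$ is not a power of two.
Write $d=2^a+r$ with $0<r<2^a$.
For odd $n\ge3$, the answer is at least $2^an+r$ by \cite{BBKK}, and at most $nd-1$ by Theorem \ref{thm:counter}.
A version of Lemma \ref{lem:dense} for sets of higher dimension would be a natural first step towards closing this gap.
Finally, the proof of Theorem \ref{thm:counter} gives no bound on the size of the point sets, and it would be interesting to find small explicit examples.

\begin{thebibliography}{99}

\bibitem{BPS}
L.~Barba, A.~Pilz, and P.~Schnider.
Sharing a pizza: bisecting masses with two cuts.
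arXiv:1904.02502, 2019.

\bibitem{BBKK}
P.~V.~M. Blagojevi\'c, A.~Dimitrijevi\'c Blagojevi\'c, R.~Karasev, and J.~Kliem.
More bisections by hyperplane arrangements.
arXiv:1809.05364.

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy.
\emph{Real Algebraic Geometry}.
Springer, 1998.

\bibitem{DFM}
A.~Deligkas, J.~Fearnley, and T.~Melissourgos.
Pizza sharing is PPA-hard.
arXiv:2012.14236.

\bibitem{FG18}
A.~Filos-Ratsikas and P.~W. Goldberg.
Consensus halving is PPA-complete.
In \emph{Proc.\ STOC}, 2018.

\bibitem{FG19}
A.~Filos-Ratsikas and P.~W. Goldberg.
The complexity of splitting necklaces and bisecting ham sandwiches.
In \emph{Proc.\ STOC}, 2019.

\bibitem{Frick}
F.~Frick.
Counterexamples to the Ramos conjecture for two hyperplanes.
arXiv:2609.26723, 2026.

\bibitem{HR}
C.~R. Hobby and J.~R. Rice.
A moment problem in $L_1$ approximation.
\emph{Proc.\ Amer.\ Math.\ Soc.}, 16:665--670, 1965.

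\bibitem{HK}
A.~Hubard and R.~Karasev.
Bisecting measures with hyperplane arrangements.
\emph{Math.\ Proc.\ Cambridge Philos.\ Soc.}, 169, 2020.
arXiv:1803.02842.

\bibitem{HS}
A.~Hubard and P.~Sober\'on.
Bisecting masses with families of parallel hyperplanes.
arXiv:2404.14320, revised version.

\bibitem{Pap}
C.~H. Papadimitriou.
On the complexity of the parity argument and other inefficient proofs of existence.
\emph{J.\ Comput.\ System Sci.}, 48:498--532, 1994.

\bibitem{Sca}
T.~J. Schaefer.
The complexity of satisfiability problems.
In \emph{Proc.\ STOC}, 1978.

\bibitem{Sch}
P.~Schnider.
The complexity of sharing a pizza.
arXiv:2109.06752, 2021.

\bibitem{Sob}
P.~Sober\'on.
Four hyperplanes do not always equipartition a mass in $\R^4$.
arXiv:2608.23312, 2026.

\bibitem{ST}
A.~H. Stone and J.~W. Tukey.
Generalized ``sandwich'' theorems.
\emph{Duke Math.\ J.}, 9:356--359, 1942.

\end{thebibliography}

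\end{document}
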